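\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\operatorname{ad}}

\title[Non-induced irreducible representations]{Non-induced irreducible representations of infinite-dimensional nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

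\begin{document}

\begin{abstract}
Every irreducible unitary representation of a connected nilpotent Lie group is {\it induced from a character}. Kosyak extended induction to infinite-dimensional groups and asked whether it produces all irreducible representations of the groups $B_0^{\N}$ and $B_0^{\Z}$ of finitary unitriangular matrices. We prove that it does not, and that it fails on {\it every coadjoint orbit of infinite dimension}. Each such orbit carries a continuum of irreducible representations that are not induced from a finite-dimensional representation, for any choice of the subgroup, the completions, the measure and the cocycle. The same holds for all inductive limits of simply connected nilpotent Lie groups in which every operator $\ad Y$ is nilpotent. For these groups all irreducible representations are induced from characters if and only if all coadjoint orbits are finite-dimensional. In particular, we obtain irreducible representations of the {\it canonical commutation relations} which have no Schr\"odinger picture with finitely many components.
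\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The {\it orbit method} of A.~Kirillov \cite{Kir62} rests on the fact that each irreducible representation of a nilpotent Lie group is induced, in the sense of G.~Mackey \cite{Mack52}, from a character of a subgroup. A.~Kosyak \cite{Kos12,Kos18} defined induced representations of infinite-dimensional groups. They depend on completions $\tilde H,\tilde G$ and on a quasi-invariant measure on $\tilde H\backslash\tilde G$. He constructed irreducible ones for the generic orbits of $B_0^{\Z}$, and asked \cite[Subsection 3.3, question (4)]{Kos12} whether {\it all irreducible representations} of $B_0^{\N}$ and $B_0^{\Z}$ can be obtained by induction.

We answer this question orbit by orbit (Theorem~\ref{t.main}). A finite-dimensional orbit carries one irreducible representation, and it is induced from a character. An infinite-dimensional orbit carries a continuum of irreducible representations $T$ with the following property: {\it neither $T$ nor any multiple of $T$ normalizes a commutative von Neumann algebra of finite multiplicity}. This rules out all versions of induction from finite-dimensional representations at once, including induction from Mackey's {\it virtual subgroups} \cite{Mack66}.

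The closest earlier results are of two kinds. I.~Brown \cite{Bro73} found irreducible representations of discrete nilpotent groups that are not induced from characters of subgroups; this concerns transitive actions only. Irreducible representations of higher multiplicity with respect to a {\it prescribed} commutative subgroup were studied for the commutation relations and for irrational rotations; see \cite{GW54,Gol65,HM69,BMN74,Bre84}. Such a representation may still be induced by means of another polarization, or of an ergodic action that comes from no polarization. The difficulty is to exclude all these possibilities together. On the algebraic side, M.~Ignatyev and A.~Petukhov \cite{IP21} showed that the orbit method describes the primitive ideals in enveloping algebras of locally nilpotent Lie algebras. The obstruction found here is invisible at the level of ideals.

Our construction uses several known ideas. It is an inductive limit in the spirit of Glimm \cite{Gli61}, formed from a chain of isometries like the one defining a finitely correlated state \cite{FNW92}. The isometries satisfy an approximate form of the error correction conditions of Knill and Laflamme \cite{KL97}. Lower bounds come from the fourth moment method \cite{Ber97}, used much as in \cite{AE07}.

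In Section~\ref{s.orb} we define the representations to be excluded, recall the finite-dimensional orbit method and state the main theorem.

Section~\ref{s.gen} contains the main argument, for general groups. We introduce {\it branching sequences} in Subsection~\ref{ss.br} and construct representations from them in Subsection~\ref{ss.con}. Their irreducibility is proved in Subsection~\ref{ss.irr}. In Subsection~\ref{ss.non} we show that they are not induced.

In Section~\ref{s.inf} we obtain a branching sequence from every infinite-dimensional orbit and prove the main theorem. We then apply the results to $B_0^{\N}$ and $B_0^{\Z}$, to the commutation relations and to discrete nilpotent groups. Two elementary lemmas are proved in the Appendices.

\section{Induced representations and the orbit method}\label{s.orb}

All representations are unitary. A representation of an inductive limit $\varinjlim G_n$ is assumed to be strongly continuous on every $G_n$. Inner products are linear in the first variable. We write $\e(t)=\exp(2\pi it)$, and $\|A\|_F$ for the norm of the restriction of an operator $A$ to a subspace $F$.

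\subsection{The rank of an induced representation}

An induced representation acts in a space $L^2(X,V,\mu)$ by a formula
\begin{equation}\label{ind}
(T(g)\xi)(x)=A(x,g)\Big(\frac{d\mu(xg)}{d\mu(x)}\Big)^{1/2}\xi(xg),\qquad A(x,g)\in U(V).
\end{equation}
In the classical case $X=H\backslash G$. In \cite[Subsection 3.2]{Kos12} one has $X=\tilde H\backslash\tilde G$ and $A(x,g)=\tilde S(\tilde h(x,g))$. For a virtual subgroup, $X$ is any ergodic $G$-space and $A$ is any cocycle. We retain only one consequence of (\ref{ind}).

\begin{df}\label{d.rank}
A {\it model of rank} $r<\infty$ of a representation is an equivalent representation in a space $L^2(X,\C^r,\mu)$, with $\mu$ a $\sigma$-finite measure, whose operators normalize the algebra $L^\infty(X,\mu)$ of scalar multiplications. A representation is {\it monomial} if it has a model of rank one. An irreducible representation $T$ is {\it non-induced} if no nonzero multiple $T\otimes 1_L$ has a model of finite rank.
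\end{df}

Thus a non-induced representation is not of the form (\ref{ind}) with $\dim V<\infty$.

\begin{rem}
One cannot allow $r=\infty$, since then $X$ may be a point. One cannot allow subrepresentations of models either: every representation in a separable space is contained in the Koopman representation of the associated Gaussian action.
\end{rem}

\subsection{Orbit method, finite-dimensional case}

Let $\m$ be a finite-dimensional real nilpotent Lie algebra and $\exp\m$ its simply connected group. For a linear functional $f$, defined on $\m$ or on a larger algebra, let $T_{f,\m}$ be the Kirillov representation of $\exp\m$ corresponding to $f|_\m$. We use the following facts; see \cite{Kir62} and \cite[Chapter 2]{CG90}.

(K1) The map $f\mapsto T_{f,\m}$ gives a bijection from the coadjoint orbits onto the dual of $\exp\m$. It is compatible with automorphisms and with quotients by ideals contained in $\ker f$. Each $T_{f,\m}$ is induced from a character, and $T_{f,\m}(\exp Y)=\e(f(Y))$ for central $Y$. The group is of type I, so weakly equivalent irreducible representations are equivalent.

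(K2) Let $\m=\n\oplus\R P$, where $\n$ is a subalgebra (hence an ideal). Then either $T_{f,\m}$ restricts to $T_{f,\n}$, or $T_{f,\m}$ is induced from $T_{f,\n}$. In the second case $T_{f,\m}$ acts on vector functions of $t\in\R$ as follows, where $g\in\exp\n$:
\begin{equation}\label{K2}
\begin{aligned}
(T_{f,\m}(g)\xi)(t)&=T_{f,\n}\big(\exp(tP)\,g\,\exp(-tP)\big)\xi(t),\\
(T_{f,\m}(\exp aP)\xi)(t)&=\xi(t+a).
\end{aligned}
\end{equation}

We denote the coadjoint action by $f\mapsto gf$.

\begin{lem}\label{l.res}
Let $\h\subset\m$ be a subalgebra.

{\rm a)} Let $C\subset\exp\h$ be compact, let $F$ be a finite-dimensional subspace of the space of $T_{f,\h}$, and let $\ep>0$. There is an isometry $V$ from the space of $T_{f,\h}$ to that of $T_{f,\m}$ such that $\|T_{f,\m}(g)V-VT_{f,\h}(g)\|_F\le\ep$ for $g\in C$.

{\rm b)} For $\varphi\in L^1(\exp\h)$ we have $\|T_{f,\m}(\varphi)\|=\sup_{g\in\exp\m}\|T_{gf,\h}(\varphi)\|$.
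\end{lem}

\begin{proof}
Join $\h$ to $\m$ by a chain of subalgebras, each of codimension one in the next. It suffices to prove a) for one step. In the first case of (K2) it is trivial. In the second case put $(V\zeta)(t)=\chi(t)\zeta$, where $\chi\in L^2(\R)$ is a unit vector supported close to $0$.

In b) the inequality $\ge$ follows from a), since $T_{gf,\m}\cong T_{f,\m}$. By (K2) the restriction of $T_{f,\m}$ to $\exp\n$ is a direct integral of representations $T_{gf,\n}$. This gives $\le$ by induction along the chain.
\end{proof}

\subsection{Orbit method, infinite-dimensional case}

Let $\g=\bigcup_n\g_n$ be an increasing union of finite-dimensional real nilpotent Lie algebras. Put $G_n=\exp\g_n$ and $G=\varinjlim G_n$. For $f$ in the algebraic dual $\g^*$ let $B_f(Y,Y')=f([Y,Y'])$, and let $\g_f$ be the radical of this form. The {\it dimension of the orbit} $\mathcal O=Gf$ is $\dim\g/\g_f$, that is, the rank of $B_f$.

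\begin{df}\label{d.bel}
A representation $T$ of $G$ {\it belongs to the orbit} $\mathcal O$ if
$$
\|T(\varphi)\|=\sup_{y\in\mathcal O}\|T_{y,\g_n}(\varphi)\|\quad\text{for all } n\text{ and all }\varphi\in L^1(G_n).
$$
\end{df}

In other words, $T|_{G_n}$ is weakly equivalent to the family of Kirillov representations given by the projection of $\mathcal O$ to $\g_n^*$. For finite-dimensional $\g$ and irreducible $T$ this is Kirillov's correspondence, by (K1) and Lemma~\ref{l.res}.

\begin{thm}\label{t.main}
Suppose that $\ad Y$ is a nilpotent operator on $\g$ for every $Y\in\g$. Let $\mathcal O\subset\g^*$ be a coadjoint orbit.

{\rm 1)} If $\dim\mathcal O<\infty$, then exactly one irreducible representation belongs to $\mathcal O$, up to equivalence. It is induced from a character of a subgroup of finite codimension.

{\rm 2)} If $\dim\mathcal O=\infty$, then a continuum of pairwise inequivalent non-induced irreducible representations belong to $\mathcal O$.

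{\rm 3)} All irreducible representations of $G$ are monomial if and only if all coadjoint orbits of $G$ are finite-dimensional.
\end{thm}

The hypothesis holds for every nilpotent Lie algebra of countable dimension. It also holds for every Lie algebra of finitary strictly triangular matrices, because $Y^k=0$ implies $(\ad Y)^{2k}=0$. In particular it holds for $B_0^{\N}$ and $B_0^{\Z}$. The theorem is proved in Section~\ref{s.inf}.

\section{Non-induced representations, general case}\label{s.gen}

\subsection{Branching sequences}\label{ss.br}

In this section $G_1\subset G_2\subset\cdots$ are second countable locally compact groups, each closed in the next, and $G=\varinjlim G_n$. Equalities $G_n=G_{n+1}$ are allowed. Fix an integer $q\ge5$ and let $\Theta$ be the group of $q$-th roots of unity.

\begin{df}\label{d.br}
Let $\sigma_n$ be an irreducible representation of $G_n$ in a space $\mathcal K_n$. The sequence $(\sigma_n)$ is {\it branching} if the following holds. For all $n,N\in\N$, every compact $C\subset G_n$, every finite-dimensional $F\subset\mathcal K_n$ and every $\ep>0$ there are $m>n$, isometries $V_1,\dots,V_N:\mathcal K_n\to\mathcal K_m$ with mutually orthogonal ranges, and elements $s_i\in G_m$ $(1\le i\le N)$ and $z_\theta\in G_m$ $(\theta\in\Theta^N)$, such that for all $i$ and $\theta$

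(B1) $\|\sigma_m(g)V_i-V_i\sigma_n(g)\|_F\le\ep$ for $g\in C$;

(B2) $\|\sigma_m(s_i)V_1-V_i\|_F\le\ep$;

(B3) $\|\sigma_m(z_\theta)V_i-\theta_iV_i\|_F\le\ep$.
\end{df}

So $\sigma_m$ contains many approximate copies of $\sigma_n$. The group can move the first copy to any other, and it can multiply the copies by independent phases.

\begin{ex}\label{ex.Fp}
Let $q=p\ge5$ be a prime, let $G_n$ be the Heisenberg group of order $p^{2n+1}$, and let $\sigma_n$ be its Schr\"odinger representation in $\ell^2(\mathbb F_p^n)$. Take $m=n+N$ and $V_i\zeta=\zeta\otimes\delta_{v_i}$, where $v_1,\dots,v_N$ is a basis of $\mathbb F_p^N$. Translations and characters of $\mathbb F_p^N$ give (B1)--(B3) with $\ep=0$.
\end{ex}

\begin{thm}\label{t.gen}
Let $(\sigma_n)$ be a branching sequence. There are integers $n_1<n_2<\cdots$ and a continuum of pairwise inequivalent non-induced irreducible representations $T$ of $G$ such that
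\begin{equation}\label{norm}
\|T(\varphi)\|=\lim_j\|\sigma_{n_j}(\varphi)\|\quad\text{for all } n\text{ and all }\varphi\in L^1(G_n).
\end{equation}
\end{thm}

\subsection{Construction of the representations}\label{ss.con}

We call a finite family $(u_i)$ of random variables with $|u_i|=1$ {\it $4$-independent} if
$$
\E\,u_{i_1}u_{i_2}u_{i_3}u_{i_4}\bar u_{j_1}\bar u_{j_2}\bar u_{j_3}\bar u_{j_4}=0
$$
whenever $(j_1,\dots,j_4)$ is not a rearrangement of $(i_1,\dots,i_4)$. The same then holds for shorter products; in particular the $u_i$ are orthonormal. Finite sets always carry the uniform probability. Since $q\ge5$, the coordinates on $\Theta^N$ are $4$-independent.

Step 1) {\it Auxiliary spaces.} Put $d_1=2$. Given $d_j$, put $\delta_j=2^{-j}/d_j$ and $E_j=\C^{d_j}$, with standard basis $(e_k)$. Lemma~\ref{l.mat} provides $d_{j+1}>d_j$, a set $\Lambda_j$ with $M_j<\infty$ elements, and operators
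$$
U_\la:E_j\to E_{j+1},\qquad U_\la e_k=d_{j+1}^{-1/2}\sum_hu_{hk}(\la)e_h,\qquad\la\in\Lambda_j,
$$
such that the family $(u_{hk})$ is $4$-independent on $\Lambda_j$ and
\begin{equation}\label{almost}
|\langle U_\la e_k,U_{\la'}e_{k'}\rangle|\le\delta_j\quad\text{for }(\la,k)\ne(\la',k').
\end{equation}
Note that $\|U_\la e_k\|=1$.

Step 2) {\it The connecting isometries.} Suppose that $V_\la:K\to K'$, $\la\in\Lambda_j$, are isometries of Hilbert spaces with orthogonal ranges. Define
\begin{equation}\label{J}
J=M_j^{-1/2}\sum_{\la\in\Lambda_j}V_\la\otimes U_\la:\ K\otimes E_j\to K'\otimes E_{j+1}.
\end{equation}
Then $J\xi=d_{j+1}^{-1/2}\sum_hW_h\xi\otimes e_h$, where
$$
W_h(\zeta\otimes e_k)=M_j^{-1/2}\sum_\la u_{hk}(\la)V_\la\zeta .
$$
The functions $u_{hk}$ are orthonormal, so the $W_h:K\otimes E_j\to K'$ are isometries with orthogonal ranges. Hence $J$ is an isometry. Moreover, if $B$ is a contraction in $K\otimes E_j$, then $\tilde B=\sum_hW_hBW_h^*$ is a contraction in $K'$ and
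\begin{equation}\label{recover}
(\tilde B\otimes1)J=JB.
\end{equation}

Step 3) {\it Choice of the parameters.} Fix a sequence $(\varphi_i)$ of continuous compactly supported functions on the groups $G_n$ which contains a dense subset of each $L^1(G_n)$. Start with $n_1=1$. When $n_j$ has been chosen, write $\rho_j=\sigma_{n_j}$ and $K_j=\mathcal K_{n_j}$, and fix an orthonormal basis of $K_j$. We choose a compact set $C_j\subset G_{n_j}$, a finite-dimensional subspace $F_j\subset K_j$ and $\ep_j>0$, subject to conditions a)--c) below.

Apply Definition~\ref{d.br} to $n_j,C_j,F_j$ with $\ep=\ep_j/M_j$ and $N=2M_j$. We get $n_{j+1}$, elements $s_i,z_\theta$, and isometries which we label $V^b_\la:K_j\to K_{j+1}$, $b\in\{0,1\}$, $\la\in\Lambda_j$. The one called $V_1$ in (B2) will be denoted by $V_*$. Let $J^b_j$ be the isometry (\ref{J}) built from $(V^b_\la)_\la$.

Call $a\in\C[G]$ {\it contractive} if it has norm at most $1$ in the full $C^*$-algebra of $G$, regarded as a discrete group. Since $\rho_{j+1}$ is irreducible, Kaplansky's density theorem shows that the operators $\rho_{j+1}(a)$, with contractive $a\in\C[G_{n_{j+1}}]$, are strongly dense in the unit ball of $B(K_{j+1})$. By (\ref{recover}) and compactness there is a finite set $\mathcal A_j\subset\C[G_{n_{j+1}}]$ of contractive elements with the following property. For each $b$ and each contraction $B$ of $F_j\otimes E_j$, some $a\in\mathcal A_j$ satisfies
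\begin{equation}\label{kap}
\|(\rho_{j+1}(a)\otimes1)J^b_j-J^b_jB\|_{F_j\otimes E_j}\le2^{-j}.
\end{equation}

The conditions are as follows. Those that refer to stage $j-1$ are void for $j=1$.

a) $C_j$ contains $C_{j-1}$, the elements $s_i,z_\theta$ of stage $j-1$, and the supports of the elements of $\mathcal A_{j-1}$. Every compact subset of every $G_n$ lies in some $C_j$.

b) $F_j$ contains all the subspaces $V^b_\la F_{j-1}$. For each $l\le j$ it contains the images of the first $j$ basis vectors of $K_l$ under all products of the isometries of the stages $l,\dots,j-1$. For each $i\le j$ such that $\varphi_i$ is a function on $G_n$ with $n\le n_j$, it contains a unit vector $\zeta$ with $\|\rho_j(\varphi_i)\zeta\|\ge\|\rho_j(\varphi_i)\|-1/j$.

c) $\ep_j\le2^{-j}/M_j$, $\ \ep_j\le\ep_{j-1}/2$, and $\ep_j\|a\|_{\ell^1}\le2^{1-j}$ for $a\in\mathcal A_{j-1}$.

Each stage imposes finitely many requirements, so these choices are possible.

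Step 4) {\it The limit.} Fix $\beta\in\{0,1\}^{\N}$. At stage $j$ write $V_\la=V_\la^{\beta_j}$ and $J_j=J_j^{\beta_j}$. Let $s_\la$ $(\la\in\Lambda_j)$ and $z_\theta$ $(\theta\in\Theta^{\Lambda_j})$ be elements satisfying (B2) and (B3) for these $V_\la$. Let $\mathcal H$ be the inductive limit of the Hilbert spaces $K_j\otimes E_j$ with respect to the $J_j$, and let $\iota_j:K_j\otimes E_j\to\mathcal H$ be the canonical isometries. By b) the subspaces $D_j=\iota_j(F_j\otimes E_j)$ increase and have dense union. Let $\Pi_j$ be the projection onto $D_j$.

For $g\in G_{n_j}$ put $T_j(g)=\iota_j(\rho_j(g)\otimes1)\iota_j^*$. For $\xi\in F_j\otimes E_j$ we have
\begin{equation}\label{split}
\iota_j\xi=\sum_\la\tilde V_\la\xi_\la,\qquad \tilde V_\la=\iota_{j+1}(V_\la\otimes1),\quad\xi_\la=M_j^{-1/2}(1\otimes U_\la)\xi ,
\end{equation}
and $\sum_\la\|\xi_\la\|^2=\|\xi\|^2$. Applying (B1) to each of the $M_j$ terms, we get $\|T_{j+1}(g)-T_j(g)\|_{D_j}\le\ep_j$ for $g\in C_j$. Therefore $T_j(g)$ converges strongly, uniformly on each $C_l$, to a contraction $T(g)=T^\beta(g)$, and
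\begin{equation}\label{Tj}
\|T(g)-T_j(g)\|_{D_j}\le2\ep_j,\qquad g\in C_j .
\end{equation}
The maps $T_j$ are multiplicative and $T_j(1)\to1$. Hence $T$ is a continuous unitary representation of $G$.

Put $\tilde V_*=\iota_{j+1}(V_*\otimes1)$. From (B2), (B3) and (\ref{Tj}) for $j+1$ we obtain
\begin{equation}\label{sz}
\begin{aligned}
\|T(z_\theta)\tilde V_\la-\theta_\la\tilde V_\la\|_{F_j\otimes E_{j+1}}&\le2\ep_j,\\
\|T(s_\la)\tilde V_*-\tilde V_\la\|_{F_j\otimes E_{j+1}}&\le2\ep_j .
\end{aligned}
\end{equation}

\subsection{Irreducibility and equivalence}\label{ss.irr}

\begin{lem}\label{l.irr}
The representations $T^\beta$ are irreducible and satisfy {\rm(\ref{norm})}. If $T^\beta\cong T^{\beta'}$, then $\beta_j=\beta'_j$ for all large $j$.
\end{lem}

\begin{proof}
Let $B$ be a contraction in $\mathcal H$. Choose $a_j\in\mathcal A_j$ as in (\ref{kap}) for the compression of $B$ to $D_j$. By (\ref{Tj}) and c),
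$$
\|T(a_j)-\Pi_jB\|_{D_j}\le2^{-j}+2\ep_{j+1}\|a_j\|_{\ell^1}\le3\cdot2^{-j}.
$$
Since $\|T(a_j)\|\le1$, it follows that $T(a_j)\to B$ strongly. So $T$ is irreducible.

Strong convergence gives $\|T(\varphi_i)\|\le\liminf_j\|\rho_j(\varphi_i)\|$. The last part of b), together with (\ref{Tj}), gives $\|T(\varphi_i)\|\ge\limsup_j\|\rho_j(\varphi_i)\|$. Now (\ref{norm}) follows by density.

Let $w_j$ be the element of stage $j$ which (B3) provides for the phases $\e(b/q)$ on the isometries $V^b_\la$. It does not depend on $\beta$. By (\ref{split}) and the first estimate (\ref{sz}), which applies equally to $w_j$,
$$
\|T^\beta(w_j)-\e(\beta_j/q)\|_{D_j}\le2M_j\ep_j\le2^{1-j}.
$$
So $T^\beta(w_j)-\e(\beta_j/q)\to0$ strongly, which proves the last assertion.
\end{proof}

\subsection{Absence of models of finite rank}\label{ss.non}

Suppose that a multiple $T\otimes1_L$ acts in $L^2(X,\C^r,\mu)$ and normalizes $L^\infty(X,\mu)$. We tensor the spaces $K_j,F_j,D_j,\mathcal H$ with $L$, tensor the operators with $1_L$, and keep the same notation. All the norm estimates of Subsection~\ref{ss.con} remain true. We shall no longer use the irreducibility of $\rho_j$ or the finite dimension of $F_j$.

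By a {\it form} on a Hilbert space we mean a sesquilinear map $t$ with values in $L^1(X,\mu)$ such that $t(\zeta,\zeta)\ge0$ and $\int t(\zeta,\zeta)\,d\mu\le\|\zeta\|^2$. Then, almost everywhere,
$$
|t(\zeta,\zeta')|^2\le t(\zeta,\zeta)\,t(\zeta',\zeta'),
$$
and hence $\|t(\zeta,\zeta')\|_1\le\|\zeta\|\|\zeta'\|$. The basic form on $\mathcal H$ is $[\xi,\eta](x)=\langle\xi(x),\eta(x)\rangle$. The {\it overlap} of two vectors is
$$
\Omega(\xi,\eta)=\int_X\|\xi(x)\|\,\|\eta(x)\|\,d\mu(x).
$$
It satisfies
\begin{equation}\label{lip}
|\Omega(\xi,\eta)-\Omega(\xi',\eta')|\le\|\xi-\xi'\|\|\eta\|+\|\xi'\|\|\eta-\eta'\|.
\end{equation}
Let $\gamma_g$ be the isometry of $L^1(X,\mu)$ predual to the automorphism $\psi\mapsto T(g)^*\psi T(g)$ of $L^\infty(X,\mu)$. Then
\begin{equation}\label{cov}
[T(g)\xi,T(g)\eta]=\gamma_g[\xi,\eta],\qquad\Omega(T(g)\xi,T(g)\eta)=\Omega(\xi,\eta).
\end{equation}
The second identity holds because $2\Omega(\xi,\eta)$ is the infimum of $\langle\psi\xi,\xi\rangle+\langle\psi^{-1}\eta,\eta\rangle$ over the positive invertible $\psi\in L^\infty(X,\mu)$.

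For $l\le j$ we define forms $t^j_l$ on $K_l$ by descending induction on $l$:
\begin{align*}
t^j_j(\zeta,\zeta')&=\frac1{d_{j+1}}\sum_h[\tilde V_*(\zeta\otimes e_h),\tilde V_*(\zeta'\otimes e_h)],\\
t^j_l(\zeta,\zeta')&=\frac1{M_l}\sum_{\la\in\Lambda_l}t^j_{l+1}(V_\la\zeta,V_\la\zeta'),\qquad l<j.
\end{align*}
Thus $t^j_l(\zeta,\zeta')$ is an average of the functions $[S\zeta,S\zeta']$, where $S:K_l\to\mathcal H$ runs over the isometries
$$
S\zeta=\iota_{j+1}(V_*V_{\la_{j-1}}\cdots V_{\la_l}\zeta\otimes e_h).
$$
In particular $\int t^j_l(\zeta,\zeta)\,d\mu=\|\zeta\|^2$. For $g\in C_l$, condition (B1) and (\ref{Tj}) give
$$
\|T(g)S-S\rho_l(g)\|_{F_l}\le\ep_l+\dots+\ep_j+2\ep_{j+1}\le2\ep_l .
$$
So by (\ref{cov}), for $g\in C_l$ and unit vectors $\zeta,\zeta'\in F_l$,
\begin{equation}\label{tcov}
\|\gamma_g\,t^j_l(\zeta,\zeta')-t^j_l(\rho_l(g)\zeta,\rho_l(g)\zeta')\|_1\le4\ep_l .
\end{equation}
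We extend $t^j_l$ to $K_l\otimes E_l$ by
$$
\hat t^j_l\Big(\sum_k\xi^k\otimes e_k,\sum_k\eta^k\otimes e_k\Big)=\sum_kt^j_l(\xi^k,\eta^k).
$$
Finally, for $\xi,\eta\in\mathcal H$ we put
$$
\tau_j(\xi,\eta)=\hat t^j_j(\iota_j^*\Pi_j\xi,\iota_j^*\Pi_j\eta),\qquad
\Omega_j(\xi,\eta)=\int_X\sqrt{\tau_j(\xi,\xi)\tau_j(\eta,\eta)}\,d\mu .
$$

The proof of Theorem~\ref{t.gen} is based on two lemmas about the forms $\tau_j$. The first shows that they asymptotically separate vectors with disjoint supports. The second shows that they are almost scalar on a subspace of large dimension.

\begin{lem}\label{l.over}
For $\xi,\eta\in\mathcal H$ we have $\limsup_j\Omega_j(\xi,\eta)\le196\,\Omega(\xi,\eta)$.
\end{lem}

\begin{proof}
Since $\Pi_j\to1$ strongly, by (\ref{lip}) it suffices to prove that
$$
\Omega(\iota_j\xi,\iota_j\eta)\ge\tfrac1{196}\,\Omega_j(\iota_j\xi,\iota_j\eta)-O(2^{-j})
$$
for $\xi,\eta$ in the unit ball of $F_j\otimes E_j$. Here and below the implied constants are absolute. We use the notation (\ref{split}) and recall that $M_j\ep_j\le2^{-j}$.

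1) {\it Averaging over the phases.} By (\ref{sz}), the vector $T(z_\theta)\iota_j\xi$ differs from $\sum_\la\theta_\la\tilde V_\la\xi_\la$ by at most $2^{1-j}$, and similarly for $\eta$. So (\ref{cov}) and (\ref{lip}) give
$$
\Omega(\iota_j\xi,\iota_j\eta)=\E_\theta\,\Omega\Big(\sum_\la\theta_\la\tilde V_\la\xi_\la,\sum_\la\theta_\la\tilde V_\la\eta_\la\Big)+O(2^{-j}).
$$
Apply Lemma~\ref{l.khin} at each point $x\in X$, and then the Cauchy--Schwarz inequality in $\la$. We get
$$
\Omega(\iota_j\xi,\iota_j\eta)\ge\tfrac1{14}\sum_\la\Omega(\tilde V_\la\xi_\la,\tilde V_\la\eta_\la)-O(2^{-j}).
$$

2) {\it Moving all terms to one copy.} Apply (\ref{cov}) to the $\la$-th term with $g=s_\la$. By (\ref{sz}) and (\ref{lip}),
$$
\sum_\la\Omega(\tilde V_\la\xi_\la,\tilde V_\la\eta_\la)=\sum_\la\Omega(\tilde V_*\xi_\la,\tilde V_*\eta_\la)+O(2^{-j}).
$$

3) {\it Averaging over $\la$.} Write $\xi=\sum_k\xi^k\otimes e_k$ and put $v_{hk}=d_{j+1}^{-1/2}\tilde V_*(\xi^k\otimes e_h)$. Define $w_{hk}$ in the same way from $\eta$. These vectors do not depend on $\la$, and
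$$
\sum_\la\Omega(\tilde V_*\xi_\la,\tilde V_*\eta_\la)=\E_\la\,\Omega\Big(\sum_{h,k}u_{hk}(\la)v_{hk},\sum_{h,k}u_{hk}(\la)w_{hk}\Big).
$$
We have $\sum_{h,k}\|v_{hk}(x)\|^2=\hat t^j_j(\xi,\xi)(x)$, and similarly for $\eta$. By Lemma~\ref{l.khin} the right-hand side is at least $\frac1{14}\Omega_j(\iota_j\xi,\iota_j\eta)$.
\end{proof}

\begin{lem}\label{l.scal}
Let $\zeta\in F_m$ be a unit vector and $\xi_k=\iota_m(\zeta\otimes e_k)$, $1\le k\le d_m$. For every $j\ge m$ there is a function $w\ge0$ with $\int w\,d\mu=1$ such that
$$
\|\tau_j(\xi_k,\xi_{k'})-\delta_{kk'}w\|_1\le12\cdot2^{-m}\quad\text{for all }k,k'.
$$
\end{lem}

\begin{proof}
We fix $j$ and omit it as a superscript. Let $m\le l<j$, and let $v,v'\in F_l$ be unit vectors. By (\ref{J}),
\begin{equation}\label{diff}
\hat t_{l+1}\big(J_l(v\otimes e_k),J_l(v'\otimes e_{k'})\big)-\delta_{kk'}t_l(v,v')=\frac1{M_l}\sum_{\la,\la'}c_{\la\la'}\,y_{\la\la'},
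\end{equation}
where
$$
y_{\la\la'}=t_{l+1}(V_\la v,V_{\la'}v'),\qquad c_{\la\la'}=\langle U_\la e_k,U_{\la'}e_{k'}\rangle-\delta_{\la\la'}\delta_{kk'}.
$$
By (\ref{almost}) we have $|c_{\la\la'}|\le\delta_l$. So the terms of (\ref{diff}) with $\la=\la'$ contribute at most $\delta_l$ to the $L^1$-norm. Let $R$ be the sum of the other terms, and put
$$
R_\theta=\frac1{M_l}\sum_{\la\ne\la'}\theta_\la\bar\theta_{\la'}c_{\la\la'}y_{\la\la'},\qquad\theta\in\Theta^{\Lambda_l}.
$$
The element $z_\theta$ of stage $l$ lies in $C_{l+1}$. By (\ref{tcov}) and (B3),
$$
\|\gamma_{z_\theta}y_{\la\la'}-\theta_\la\bar\theta_{\la'}y_{\la\la'}\|_1\le4\ep_{l+1}+2\ep_l/M_l\le4\ep_l .
$$
Hence $\|\gamma_{z_\theta}R-R_\theta\|_1\le4M_l\ep_l\delta_l\le4\delta_l$. The functions $\theta_\la\bar\theta_{\la'}$ with $\la\ne\la'$ are orthonormal. Therefore, almost everywhere,
$$
\E_\theta|R_\theta|^2\le\frac{\delta_l^2}{M_l^2}\sum_{\la,\la'}|y_{\la\la'}|^2\le\delta_l^2\,t_l(v,v)\,t_l(v',v').
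$$
It follows that $\E_\theta\|R_\theta\|_1\le\delta_l$. Since $\gamma_{z_\theta}$ is an isometry, $\|R\|_1\le5\delta_l$. Thus (\ref{diff}) has norm at most $6\delta_l$.

Expanding unit vectors $\xi,\eta\in F_l\otimes E_l$ in the basis $(e_k)$, we conclude that
$$
\|\hat t_{l+1}(J_l\xi,J_l\eta)-\hat t_l(\xi,\eta)\|_1\le6d_l\delta_l=6\cdot2^{-l}.
$$
Apply this for $l=m,\dots,j-1$ to the successive images of $\zeta\otimes e_k$ and $\zeta\otimes e_{k'}$, and add. This proves the lemma with $w=t_m(\zeta,\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gen}]
By Lemma~\ref{l.irr} it remains to show that the model considered above cannot exist. Fix $m$ with $F_m\neq0$, $d_m>r$ and $12(r+1)^22^{-m}\le1/2$. Take the vectors $\xi_1,\dots,\xi_{r+1}$ of Lemma~\ref{l.scal}. For $c\in\C^{r+1}$ put $\xi(c)=\sum_kc_k\xi_k$.

At every point $x$ the vectors $\xi_1(x),\dots,\xi_{r+1}(x)\in\C^r$ are linearly dependent. Let $c^1,\dots,c^N$ be a $\kappa$-net in the unit sphere of $\C^{r+1}$, where $\kappa^2(r+1)=1/4$. There is a measurable partition $X=X_1\sqcup\dots\sqcup X_N$ such that
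$$
\|\xi(c^i)(x)\|^2\le\kappa^2\sum_k\|\xi_k(x)\|^2\quad\text{for }x\in X_i .
$$
If $p_i$ denotes multiplication by the indicator of $X_i$, then
\begin{equation}\label{small}
\sum_i\|p_i\xi(c^i)\|^2\le1/4 .
\end{equation}

For a given $j$ put $\phi_i=\sum_k\tau_j(p_i\xi_k,p_i\xi_k)$. For $i\ne i'$ the vectors $p_i\xi_k$ and $p_{i'}\xi_{k'}$ have zero overlap. So Lemma~\ref{l.over} gives
$$
\int_X\sqrt{\phi_i\phi_{i'}}\,d\mu\le\sum_{k,k'}\Omega_j(p_i\xi_k,p_{i'}\xi_{k'})\to0\quad\text{as }j\to\infty .
$$
Choose a partition $X=Y_1\sqcup\dots\sqcup Y_N$, depending on $j$, such that $\phi_i=\max_{i'}\phi_{i'}$ on $Y_i$. Then $\int_{Y_i}\phi_{i'}\,d\mu\to0$ for $i'\ne i$. Consider the seminorms
$$
\|\xi\|_{i,j}=\Big(\int_{Y_i}\tau_j(\xi,\xi)\,d\mu\Big)^{1/2}\le\|\xi\| .
$$
We have shown that $\|p_{i'}\xi_k\|_{i,j}\to0$ for $i'\ne i$. Hence $\|\xi(c^i)\|_{i,j}\le\|p_i\xi(c^i)\|+o(1)$, and by (\ref{small})
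$$
\limsup_j\sum_i\|\xi(c^i)\|_{i,j}^2\le1/4 .
$$
On the other hand, with $w$ as in Lemma~\ref{l.scal}, for each $i$ we have almost everywhere
$$
\tau_j(\xi(c^i),\xi(c^i))\ge w-\sum_{k,k'}|\tau_j(\xi_k,\xi_{k'})-\delta_{kk'}w| .
$$
Integrating over $Y_i$ and summing over $i$, we get for all $j\ge m$
$$
\sum_i\|\xi(c^i)\|_{i,j}^2\ge1-12(r+1)^22^{-m}\ge1/2 .
$$
This is a contradiction.
\end{proof}

\section{Non-induced representations corresponding to infinite-dimensional orbits}\label{s.inf}

\subsection{The branching sequence of an orbit}

We return to the algebra $\g=\bigcup\g_n$ of Section~\ref{s.orb}. For $f\in\g^*$ let $\kk_f$ be the largest ideal of $\g$ contained in $\ker f$. Clearly $\kk_f\subset\g_f$.

\begin{lem}\label{l.br}
Suppose that for every $n$ the centralizer of $\g_n$ in $\g/\kk_f$ has dimension at least two. Then the sequence $\sigma_n=T_{f,\g_n}$ is branching, and $B_f$ has infinite rank.
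\end{lem}

\begin{proof}
Fix $n,N,C,F,\ep$ as in Definition~\ref{d.br}.

1) {\it A Heisenberg pair.} By hypothesis there is $Y\notin\kk_f$ with $f(Y)=0$ and $[Y,\g_n]\subset\kk_f$. The ideal generated by $Y$ is not contained in $\ker f$. So for some $m>n$ we have $Y\in\g_m$, and the ideal of $\g_m$ generated by $Y$ is not contained in $\ker f$. Let $\m$ be the quotient of $\g_m$ by its largest ideal contained in $\ker f$. The centre of $\m$ is a line $\R Z$ with $f(Z)=1$. The image of $Y$ in $\m$ is not proportional to $Z$, and it commutes with the image $\h$ of $\g_n$.

Consider the subalgebras of $\m$ which contain $\h+\R Z$ and have centre of dimension at least two. The subalgebra $\h+\R Y+\R Z$ is one of them. Let $\n$ be one of maximal dimension. Since $\n\ne\m$ and $\m$ is nilpotent, some $P\notin\n$ normalizes $\n$. By maximality the centre of $\n^+=\n\oplus\R P$ is $\R Z$. So $\ad P$ is a nilpotent operator on the centre of $\n$ with kernel $\R Z$. Hence the centre of $\n$ contains an element $Q$ with $[P,Q]=Z$. Subtracting a multiple of $Z$, we may assume that $f(Q)=0$.

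Now $B_f(Q,\n)=0$ and $B_f(P,Q)=1$. So the rank of $B_f$ on $\n^+$ exceeds its rank on $\n$. Consequently its rank on $\g_m$ exceeds its rank on $\g_n$. As $n$ is arbitrary, $B_f$ has infinite rank.

2) {\it The isometries.} In $T_{f,\n^+}$ the elements $\exp aQ$ do not all act by scalars, since $[P,Q]=Z$ and $f(Z)=1$. In $T_{f,\n}$ they do. So the second case of (K2) takes place, and $T_{f,\n^+}$ is given by (\ref{K2}). In particular $\exp aQ$ acts as multiplication by $\e(at)$.

Let a compact set $C'\subset\exp\n$, a finite-dimensional subspace $F'$ of the space of $T_{f,\n}$, and $\ep'>0$ be given. Choose an open interval $I\ni0$ such that
$$
\|T_{f,\n}(\exp(tP)\,g\,\exp(-tP))-T_{f,\n}(g)\|_{F'}\le\ep'\quad\text{for }t\in I,\ g\in C'.
$$
Choose $t_1,\dots,t_N\in I$ linearly independent over $\mathbb Q$. By Kronecker's theorem, for each $\theta\in\Theta^N$ there is $a_\theta\in\R$ with $|\e(a_\theta t_i)-\theta_i|<\ep'$ for all $i$. Take a unit vector $\chi\in L^2(\R)$ supported very close to $0$. Then the supports of the functions $\chi(t-t_i)$ are disjoint and lie in $I$, and on the $i$-th of them $|\e(a_\theta t)-\theta_i|<\ep'$ for all $\theta$. Put
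$$
(V'_i\zeta)(t)=\chi(t-t_i)\zeta,\qquad s_i=\exp((t_1-t_i)P),\qquad z_\theta=\exp(a_\theta Q).
$$
By (\ref{K2}) these satisfy (B1)--(B3) for the pair $T_{f,\n}$, $T_{f,\n^+}$ and the data $C',F',\ep'$.

3) {\it Passing to $\g_n$ and $\g_m$.} By (K1) we may regard $\sigma_n$ as $T_{f,\h}$ and $\sigma_m$ as $T_{f,\m}$. Let $C'$ be the image of $C$ and let $\ep'=\ep/3$. Take an isometry $V$ from Lemma~\ref{l.res}~a) for $\h\subset\n$ and the data $C',F,\ep'$. Apply 2) with $F'=VF$. Then take an isometry $V''$ from Lemma~\ref{l.res}~a) for $\n^+\subset\m$, the set $C'\cup\{s_i\}\cup\{z_\theta\}$, the subspace $\sum_iV'_iF'$ and $\ep'$. The isometries $V_i=V''V'_iV$, together with lifts of $s_i,z_\theta$ to $G_m$, satisfy Definition~\ref{d.br}.
\end{proof}

\begin{lem}\label{l.inv}
Let a finite-dimensional nilpotent Lie algebra $\h$ act by nilpotent operators on an infinite-dimensional vector space $W$. Then the subspace annihilated by $\h$ is infinite-dimensional.
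\end{lem}

\begin{proof}
We use induction on $\dim\h$. Write $\h=\h'\oplus\R Y$, where $\h'$ is an ideal. The subspace annihilated by $\h'$ is infinite-dimensional and $Y$-invariant. A nilpotent operator on an infinite-dimensional space has infinite-dimensional kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\mathcal O=Gf$. We distinguish two cases.

{\it Case 1) $\dim\g/\kk_f<\infty$.} Then $\dim\mathcal O<\infty$. Every $y\in\mathcal O$ vanishes on $\kk_f$. So a representation belonging to $\mathcal O$ is trivial on $\exp\kk_f$, that is, it is a representation of $\exp(\g/\kk_f)$. For large $n$ the group $G_n$ maps onto this quotient. By (K1) and Lemma~\ref{l.res}~b), an irreducible representation of the quotient belongs to $\mathcal O$ if and only if it is equivalent to $T_{f,\g/\kk_f}$.

{\it Case 2) $\dim\g/\kk_f=\infty$.} By Lemma~\ref{l.inv} the hypothesis of Lemma~\ref{l.br} holds. So $\dim\mathcal O=\infty$, and Theorem~\ref{t.gen} applies to $\sigma_n=T_{f,\g_n}$. For the resulting representations and $\varphi\in L^1(G_n)$, formula (\ref{norm}) and Lemma~\ref{l.res}~b) give
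$$
\|T(\varphi)\|=\lim_j\sup_{g\in G_{n_j}}\|T_{gf,\g_n}(\varphi)\|=\sup_{y\in\mathcal O}\|T_{y,\g_n}(\varphi)\| .
$$

This proves 1), 2) and the ``only if'' part of 3). It also shows that
\begin{equation}\label{fin}
\dim\mathcal O<\infty\iff\dim\g/\kk_f<\infty .
\end{equation}

Suppose now that all orbits are finite-dimensional, and let $T$ be irreducible. Divide $\g$ by the ideal of those $Y$ for which $T(\exp tY)=1$ for all $t$. The hypotheses pass to the quotient, which we denote by $\g$ again. By Schur's lemma its centre has dimension at most one. By (K1) it suffices to show that $\dim\g<\infty$. Assume the contrary.

The space $\g^*\cong\R^{\N}$ is the union of the closed sets $\{f:\operatorname{rank}B_f\le k\}$. By Baire's theorem one of them has an interior point. This set is defined by polynomial equations, so it equals $\g^*$. Choose $f$ of maximal rank. Then $\g_f$ is commutative, by the following argument of Duflo and Vergne \cite{DV69}. Let $W$ be a complement to $\g_f$, let $Y,Y'\in\g_f$ be linearly independent, and let $f'\in\g^*$. The Pfaffian of $B_{f+tf'}$ on $W\oplus\R Y\oplus\R Y'$ vanishes identically, and its coefficient of $t$ is $\operatorname{Pf}(B_f|_W)f'([Y,Y'])$. Hence $[Y,Y']=0$.

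So $\kk_f$ is a commutative ideal. By (\ref{fin}) we have $\g=\g_n+\kk_f$ for some $n$. By Lemma~\ref{l.inv} the centralizer of $\g_n$ in $\kk_f$ is infinite-dimensional. It lies in the centre of $\g$, a contradiction.
\end{proof}

\begin{rem}
We do not know whether the nilpotency of the operators $\ad Y$ can be omitted in Theorem~\ref{t.main}. Without it, the conclusion of 2) still holds for every orbit satisfying the hypothesis of Lemma~\ref{l.br}.
\end{rem}

\subsection{The groups $B_0^{\N}$ and $B_0^{\Z}$}

Here $\g$ is spanned by the matrix units $E_{kn}$, $k<n$, with indices in $\N$ or $\Z$. A functional $f$ is identified with the lower triangular matrix $y$, where $y_{nk}=f(E_{kn})$.

\begin{cor}
Let $G=B_0^{\N}$ or $B_0^{\Z}$. If $y_{nk}\ne0$ for only finitely many pairs with $n-k\ge2$, then one irreducible representation belongs to the orbit of $y$, and it is induced from a character. For every other $y$, a continuum of inequivalent non-induced irreducible representations belong to its orbit.
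\end{cor}

\begin{proof}
In the first case $B_f$ has finite rank. Conversely, let the rank be finite. By (\ref{fin}) the algebra $\g/\kk_f$ is finite-dimensional, hence nilpotent. So $y_{nk}=0$ when $n-k$ is large. If infinitely many $y_{nk}$ with $n-k\ge2$ were nonzero, we could choose infinitely many of them with disjoint intervals $[k,n]$. The pairs $E_{k,k+1},E_{k+1,n}$ would then span infinitely many mutually orthogonal nondegenerate planes for $B_f$, which is impossible. Now apply Theorem~\ref{t.main}.
\end{proof}

The second case includes all the {\it generic orbits} of \cite{Kos12}. So question (4) of that paper has a negative answer even for the orbits studied there.

\begin{rem}
The groups $B_0^{\N}(\mathbb F_p)$ and $B_0^{\Z}(\mathbb F_p)$, $p\ge5$, also have non-induced irreducible representations. Indeed, the map
$$
x\mapsto\Big((x_{2i-1,2i})_{i\ge1},\ (x_{2i,2i+1})_{i\ge1},\ \sum_{i\ge1}x_{2i-1,2i+1}\Big)
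$$
is a homomorphism onto the inductive limit of the groups of Example~\ref{ex.Fp}.
\end{rem}

\subsection{Commutation relations and discrete nilpotent groups}

\begin{cor}
The Weyl commutation relations over a real symplectic space of countably infinite dimension have a continuum of inequivalent irreducible regular representations with the following property. Every commutative von Neumann algebra normalized by the Weyl operators has uniformly infinite multiplicity. In particular, the Weyl operators of an isotropic subspace never have a finite cyclic set of vectors.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t.main} to the infinite-dimensional Heisenberg algebra and a functional equal to $1$ on the central generator $Z$. A representation belonging to this orbit sends $\exp tZ$ to $\e(t)$. The subspace on which a normalized commutative algebra has a given finite multiplicity $r$ is invariant. If it were nonzero, it would be the whole space, and we would have a model of rank $r$.
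\end{proof}

\begin{cor}
A finitely generated nilpotent group $\Gamma$ has a non-induced irreducible representation if and only if it is not virtually commutative.
\end{cor}

\begin{proof}
The irreducible representations of a virtually commutative group are finite-dimensional. Suppose that $\Gamma$ is not virtually commutative. Its rational Malcev Lie algebra is then noncommutative, so it has a quotient whose commutator subalgebra is a central line. Hence $\Gamma$ has a quotient which is a noncommutative central extension of some $\Z^n$ by $\langle c\rangle\cong\Z$. By the normal form of an alternating integer matrix, this quotient has generators $c,g_1,\dots,g_n$ with relations $[g_{2i-1},g_{2i}]=c^{m_i}$, $m_i\ne0$, for $1\le i\le l$, all other pairs commuting. Here $l\ge1$.

Fix an irrational $\vartheta$ and define an irreducible representation $\sigma$ in $\ell^2(\Z)^{\otimes l}$ as follows. Put $\sigma(c)=\e(\vartheta)$. Let $g_{2i-1}$ and $g_{2i}$ act in the $i$-th factor by $\delta_k\mapsto\e(m_i\vartheta k)\delta_k$ and $\delta_k\mapsto\delta_{k+1}$. Let the other generators act trivially. By Theorem~\ref{t.gen} it suffices to show that the constant sequence $\sigma$ is branching.

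Put $\alpha=m_1\vartheta$. By approximation we may assume that $F$ and $\sigma(C)F$ lie in the subspace $\mathcal L$ of vectors supported, in the first variable, in an interval $[-R,R]$. Choose integers $b_1<\dots<b_N$ such that $b_1$ and all the ratios $b_{i+1}/b_i$ are large, and all $\e(\alpha b_i)$ are close to $1$. Put $V_i=\sigma(g_2^{b_i})$ on $\mathcal L$, and extend these maps to isometries with orthogonal ranges. Condition (B1) holds because $\sigma(g_2^{b_i})$ commutes with each $\sigma(g)$, $g\in C$, up to a scalar close to $1$. Condition (B2) holds with $s_i=g_2^{b_i-b_1}$.

Let $\theta\in\Theta^N$. Choose successively $t_i\in[0,1/b_i]$ with $\e((t_1+\dots+t_i)b_i)=\theta_i$, and put $t=\sum_it_i$. Then $\e(t(k+b_i))$ is close to $\theta_i$ for $|k|\le R$, uniformly in $\theta$. So (B3) holds with $z_\theta=g_1^a$, where the integer $a$ is chosen with $\e(\alpha a)$ sufficiently close to $\e(t)$.
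\end{proof}

Thus already the discrete Heisenberg group has irreducible representations that are not induced from a finite-dimensional representation of any virtual subgroup.

\section{Appendix 1. An inequality of Khinchin type}

\begin{lem}\label{l.khin}
Let $(u_i)$ be a $4$-independent family and let $v_i,w_i$ be vectors in a Hilbert space. Then
$$
\E\,\Big\|\sum_iu_iv_i\Big\|\,\Big\|\sum_iu_iw_i\Big\|\ge\frac1{14}\Big(\sum_i\|v_i\|^2\Big)^{1/2}\Big(\sum_i\|w_i\|^2\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
We may assume that both sums on the right equal $1$. Let $\Phi$ be the product of norms on the left. Consider the Gram matrices $A_{ij}=\langle v_i,v_j\rangle$ and $B_{ij}=\langle w_i,w_j\rangle$, and put $s=\sum_iA_{ii}B_{ii}$. Then
$$
\E\Phi^2=1+\Sigma,\qquad\Sigma=\sum_{i\ne j}A_{ij}B_{ji}.
$$
Since $\operatorname{tr}AB\ge0$, we have $\Sigma\ge-s$. Also
$$
|\Sigma|\le\Big(\sum_i\sqrt{A_{ii}B_{ii}}\Big)^2-s\le1-s .
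$$
Hence $\E\Phi^2\ge\max(1-s,s)\ge1/2$.

In the expansion of $\E\|\sum_iu_iv_i\|^8$ only the terms with $(j_1,\dots,j_4)$ a rearrangement of $(i_1,\dots,i_4)$ survive. Each has modulus at most $\prod_k\|v_{i_k}\|^2$. So this moment is at most $24$, and the same holds for the $w_i$. By the Cauchy--Schwarz inequality $\E\Phi^4\le24$. H\"older's inequality now gives
$$
\E\Phi\ge(\E\Phi^2)^{3/2}(\E\Phi^4)^{-1/2}\ge192^{-1/2}>1/14 .\qedhere
$$
\end{proof}

\section{Appendix 2. A family of almost orthogonal matrices}

We use Weil's bound \cite[Theorem 5.38]{LN97}: if $p$ is a prime and $R\in\mathbb F_p[x]$ has degree $D$ with $1\le D<p$, then $|\sum_{x\in\mathbb F_p}\e(R(x)/p)|\le(D-1)\sqrt p$.

\begin{lem}\label{l.mat}
For all $d\in\N$ and $\delta>0$ there are $d'>d$, a finite set $\Lambda$ and a $4$-independent family $(u_{hk})$, $1\le h\le d'$, $1\le k\le d$, of functions on $\Lambda$ such that
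$$
\Big|\frac1{d'}\sum_hu_{hk}(\la)\overline{u_{hk'}(\la')}\Big|\le\delta\quad\text{for }(\la,k)\ne(\la',k').
$$
\end{lem}

\begin{proof}
Take a large prime $p\equiv1\pmod d$ with $p>5d$. Let $H\subset\mathbb F_p^\times$ be the subgroup of $d$-th powers, of order $d'=(p-1)/d$. Let $c_1,\dots,c_d$ be representatives of its cosets. Put $\Lambda=\mathbb F_p^4$ and $R_\la(x)=\la_1x+\la_2x^2+\la_3x^3+\la_4x^4$. For $h\in H$ define
$$
u_{hk}(\la)=\e\big((R_\la(c_kh)+kh^5)/p\big).
$$
The points $c_kh$ are distinct. By Newton's identities, two quadruples in $\mathbb F_p$ with the same first four power sums differ by a rearrangement. Hence the family is $4$-independent.

For $(\la,k)\ne(\la',k')$ the polynomial
$$
R(x)=R_\la(c_kx)-R_{\la'}(c_{k'}x)+(k-k')x^5
$$
is not constant. Weil's bound for $R(x^d)$ gives
$$
\Big|\sum_{h\in H}\e(R(h)/p)\Big|=\frac1d\Big|\sum_{x\ne0}\e(R(x^d)/p)\Big|\le5\sqrt p .
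$$
For large $p$ we have $5\sqrt p/d'\le\delta$ and $d'>d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE07} A.~Ambainis, J.~Emerson, Quantum $t$-designs: $t$-wise independence in the quantum world, Proc. 22nd IEEE Conference on Computational Complexity (2007), 129--140.

\bibitem{BMN74} S.~C.~Bagchi, J.~Mathew, M.~G.~Nadkarni, On systems of imprimitivity on locally compact abelian groups with dense actions, Acta Math. 133 (1974), 287--304.

\bibitem{Ber97} B.~Berger, The fourth moment method, SIAM J. Comput. 26 (1997), 1188--1207.

\bibitem{Bre84} B.~A.~Brenken, Representations and automorphisms of the irrational rotation algebra, Pacific J. Math. 111 (1984), 257--282.

\bibitem{Bro73} I.~D.~Brown, Representation of finitely generated nilpotent groups, Pacific J. Math. 45 (1973), 13--26.

\bibitem{CG90} L.~Corwin, F.~P.~Greenleaf, Representations of nilpotent Lie groups and their applications, Part I, Cambridge University Press, 1990.

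\bibitem{DV69} M.~Duflo, M.~Vergne, Une propri\'et\'e de la repr\'esentation coadjointe d'une alg\`ebre de Lie, C. R. Acad. Sci. Paris S\'er. A 268 (1969), 583--585.

\bibitem{FNW92} M.~Fannes, B.~Nachtergaele, R.~F.~Werner, Finitely correlated states on quantum spin chains, Comm. Math. Phys. 144 (1992), 443--490.

\bibitem{GW54} L.~G{\aa}rding, A.~Wightman, Representations of the commutation relations, Proc. Nat. Acad. Sci. USA 40 (1954), 622--626.

\bibitem{Gli61} J.~Glimm, Type I $C^*$-algebras, Ann. of Math. 73 (1961), 572--612.

\bibitem{Gol65} V.~Ya.~Golodets, On the question of irreducible representations of the commutation and anticommutation relations, Uspekhi Mat. Nauk 20:2 (1965), 175--182.

\bibitem{HM69} G.~C.~Hegerfeldt, O.~Melsheimer, The form of representations of the canonical commutation relations for Bose fields and connection with finitely many degrees of freedom, Comm. Math. Phys. 12 (1969), 304--323.

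\bibitem{IP21} M.~Ignatyev, A.~Petukhov, The orbit method for locally nilpotent infinite-dimensional Lie algebras, J. Algebra 585 (2021), 501--557; arXiv:2004.01068.

\bibitem{Kir62} A.~A.~Kirillov, Unitary representations of nilpotent Lie groups, Russian Math. Surveys 17:4 (1962), 53--104.

\bibitem{KL97} E.~Knill, R.~Laflamme, Theory of quantum error-correcting codes, Phys. Rev. A 55 (1997), 900--911.

\bibitem{Kos12} A.~V.~Kosyak, Induced representations of infinite-dimensional groups, arXiv preprint, July 2012 (our references follow this version); see also J. Funct. Anal. 266 (2014), 3395--3434.

\bibitem{Kos18} A.~V.~Kosyak, Regular, quasi-regular and induced representations of infinite-dimensional groups, EMS Tracts in Mathematics 29, 2018.

\bibitem{LN97} R.~Lidl, H.~Niederreiter, Finite fields, 2nd ed., Cambridge University Press, 1997.

\bibitem{Mack52} G.~W.~Mackey, Induced representations of locally compact groups I, Ann. of Math. 55 (1952), 101--139.

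\bibitem{Mack66} G.~W.~Mackey, Ergodic theory and virtual groups, Math. Ann. 166 (1966), 187--207.

\end{thebibliography}

\end{document}
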